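\documentclass[epjST,nopacs]{svjour}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Lower Bounds at Every Coupling for Trapped Fermion Systems in One Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\abstract{
We study trapped one-dimensional fermions with a repulsive zero-range interaction of strength $g$. Their ground-state energy is known to behave as $E_0-K/g$ near the hard core limit, where $K$ is an eigenvalue of a spin chain. We prove that in a convex trap this expression is a lower bound on the exact energy for every $g>0$, every particle number and any number of components. First we explain the mechanism for three particles in hyperspherical coordinates. Next we treat $N$ particles, allowing also unequal masses and couplings. For equal masses and couplings we obtain stronger closed-form bounds in harmonic, power-law and box traps, and a refined bound that is exact through order $1/g^2$.
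}
\maketitle

\section{Introduction}

Experiments can prepare a few fermions in a one-dimensional trap and tune their repulsion from zero to the hard core limit~\cite{serwane,zurn}. Near this limit the ground-state energy is $E_0-K/g+O(1/g^2)$, where $E_0$ and $K$ are determined by the wave function of spinless fermions~\cite{volosniev}. Volosniev, Fedorov, Jensen and Zinner~\cite{source} derived this formula hyperspherically for three particles, and from the contact boundary conditions for $N$ particles. It is the basis of the spin-chain description of these systems~\cite{deuretzbacher,levinsen,yang}, whose coefficients can be computed efficiently~\cite{conan}.

Later work has gone in several directions. Gharashi et al.~\cite{gharashi} calculated second- and third-order coefficients for small harmonically trapped systems with one impurity. Variational states give upper bounds at intermediate coupling~\cite{andersen}. For homogeneous gases the Bethe ansatz gives the expansion~\cite{guan}, and Agerskov, Reuvers and Solovej proved the first-order term for general repulsive potentials in the dilute limit~\cite{arsbose,arsfermi}. None of these results bounds the error of the spin-chain energy for a trapped system at a given finite $g$.

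Here we prove that in a convex trap
\begin{equation}
E(g)\ \ge\ E_0-\frac{K}{g}\qquad\text{for all } g>0 \text{ and all } N .
\label{main}
\end{equation}
There is no remainder term, $K$ cannot be lowered, and the inequality can fail without convexity. We first show the mechanism for three particles. Next we give the proof for $N$ particles, including the unequal masses and couplings left open in Ref.~\cite{source}. We then strengthen eq.~(\ref{main}) to the closed forms (\ref{power})--(\ref{box}), and show that the bound underlying it is exact through order $1/g^2$.

The tools are classical: cutting a domain into parts with Robin boundary conditions, in the spirit of Hersch~\cite{hersch}, positive comparison functions~\cite{barta}, the Perron--Frobenius structure used by Lieb and Mattis~\cite{liebmattis}, and the convexity theorem of Brascamp and Lieb~\cite{bl}. The analogy between strong contact repulsion and hard rods of negative length is also well known, see Ref.~\cite{arsbose}. Our contribution is to turn this analogy into an inequality for trapped mixtures, with rod lengths fixed by the ground state of the spin chain.

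\section{Three Particles}

Take two fermions of type $A$ and one of type $B$ in a harmonic trap. We use oscillator units and remove the center of mass. In the hyperspherical coordinates $(r,\phi)$ of Ref.~\cite{source} the angular equation is
\begin{equation}
-\Phi''+\sqrt2\,gr\left[\delta(\phi-\pi/6)+\delta(\phi+\pi/6)\right]\Phi=\mu^2\Phi,
\qquad \Phi(\pm\pi/2)=0 .
\end{equation}
The delta functions cut the interval into three parts of length $\pi/3$, one for each of the orderings $BAA$, $ABA$ and $AAB$.

We assign one third of each delta function to the adjacent outer part and two thirds to the middle part. Then we drop the requirement that $\Phi$ is continuous, which can only decrease the lowest eigenvalue. The parts now decouple. With $\ell=3/(\sqrt2\,gr)$, their lowest roots obey
\[
\frac{\pi\mu}{3}+\arctan(\mu\ell)=\pi\quad\text{(outer)},\qquad
\frac{\pi\mu}{3}+2\arctan\frac{\mu\ell}{2}=\pi\quad\text{(middle)} .
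\]
Since $\arctan u\le u$, the lowest root of the original problem satisfies
\begin{equation}
\mu_1(r)\ \ge\ \frac{\pi}{\pi/3+\ell}\ \ge\ 3-\frac{27}{\sqrt2\,\pi gr}.
\label{angular}
\end{equation}
The last expression is the large-$gr$ expansion found in Ref.~\cite{source}, and we see that it is a lower bound for all $gr$. Nothing is lost at first order because the division $1:2$ matches the amplitudes $(1,2,1)$ of the three orderings in the ground state. This choice widens all three parts by the same angle $\ell$.

Eq.~(\ref{angular}) alone does not give eq.~(\ref{main}), because the radial motion adjusts to the change of potential and lowers the energy further. To control this effect, note that the distance $r\ell$ does not depend on $r$. It is therefore natural to move the sides of each wedge parallel to themselves. The energy turns out to be a convex function of such displacements, and so lies above its tangent. The argument, given in the next section, yields for the energy of the relative motion
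\begin{equation}
E(g)\ \ge\ 2t^2(1+t^4)\ \ge\ 4-\frac{81}{8\sqrt{2\pi}\,g},
\qquad t^4+\frac{81\,t}{32\sqrt{2\pi}\,g}=1,\quad t>0 .
\label{three}
\end{equation}
The rightmost side is the perturbative energy of Ref.~\cite{source}.

\section{$N$ Particles}

We set $\hbar=1$ and consider
\begin{equation}
H=\sum_{j=1}^N\left[-\frac{1}{2m_j}\frac{\partial^2}{\partial x_j^2}+m_jv(x_j)\right]
+\sum_{j<k}g_{jk}\,\delta(x_j-x_k).
\end{equation}
The particles belong to two or more fermionic species. The masses $m_j$ and the couplings $g_{jk}>0$ depend only on the species. The function $v\ge0$ is convex and continuously differentiable. It tends to infinity as $|x|\to\infty$ and grows at most polynomially. We call $m_j=1$, $g_{jk}=g$ the \emph{symmetric case}. For two species this is the model of Ref.~\cite{source}.

A species may have a single member. This also covers bosons, since the ground state obtained by treating them as distinguishable is unique and positive, and hence symmetric.

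\paragraph{Orderings.}
By antisymmetry we may keep the members of each species in a fixed order. The remaining region splits into orderings $\sigma$, that is, sequences of species read from left to right. In each ordering we relabel the particles so that the configuration lies in
\[
W=\{x:\ y_i=x_{i+1}-x_i>0,\quad i=1,\dots,N-1\}.
\]
Let $S_i$ be the wall $y_i=0$ of $W$, with the measure $\delta(y_i)\,\mathrm dx$. We call it \emph{open} if particles $i$ and $i+1$ belong to different species. We then write $g_i$ for their coupling and $\sigma^i$ for the ordering in which they are exchanged. Otherwise the wall is \emph{closed}.

A state is a family of real functions $\psi_\sigma$ on $W$, with $\psi_\sigma=\psi_{\sigma^i}$ on open walls and $\psi_\sigma=0$ on closed ones. The ground-state energy $E$ is the minimum, at $\sum_\sigma\int_W\psi_\sigma^2=1$, of
\begin{equation}
\mathcal E[\psi]=\sum_\sigma\Big(T[\psi_\sigma]+\frac12\sum_{i\ \mathrm{open}}g_i\int_{S_i}\psi_\sigma^2\Big).
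\label{form}
\end{equation}
Here $T[f]=T[f,f]$ and
\[
T[f,\Phi]=\int_W\Big(\sum_j\frac{\partial_jf\,\partial_j\Phi}{2m_j}+Vf\Phi\Big),\qquad V=\sum_jm_jv(x_j).
\]
The dependence of $m_j$, $g_i$, $V$ and $T$ on $\sigma$ is left implicit.

Fix an ordering. Let $\bar m_i$ be the reduced mass of the pair $(i,i+1)$, let $e_j$ be the coordinate vectors, and put
\[
n_i=\bar m_i\left(\frac{e_{i+1}}{m_{i+1}}-\frac{e_i}{m_i}\right),\qquad D_i=n_i\cdot\nabla .
\]
Motion along $n_i$ separates the pair while keeping its center of mass fixed. We shall use
\begin{equation}
D_iy_i=1,\qquad D_iy_k\le0\quad(k\ne i),\qquad
D_iV=\bar m_i\left[v'(x_{i+1})-v'(x_i)\right]\ge0\ \text{ on } \overline W .
\label{geometry}
\end{equation}
With $h=-\sum_j\partial_j^2/2m_j+V$, Green's formula reads
\begin{equation}
T[f,\Phi]=\int_Wf\,h\Phi-\sum_i\frac1{2\bar m_i}\int_{S_i}f\,D_i\Phi .
\label{green}
\end{equation}

Let $\Psi>0$ be the normalized Dirichlet ground state of $h$ on $W$, with energy $E_\sigma$. It decays exponentially, and it belongs to $H^2(W)$ because $W$ is convex~\cite{grisvard}. We write $\langle F\rangle=\int_WF\Psi^2$ and define
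\begin{equation}
\alpha_i^\sigma=\frac1{2\bar m_i}\int_{S_i}(D_i\Psi)^2 .
\end{equation}
These numbers are positive by Hopf's lemma. In the symmetric case $\Psi$ is the Slater determinant of spinless fermions, $E_\sigma=E_0$, and the $\alpha_i$ are the usual exchange coefficients.

For $a=(a_1,\dots,a_{N-1})$ let $s=\sum_ia_i(e_{i+1}+\dots+e_N)$. Translation by $s$ increases each $y_i$ by $a_i$. Put $\partial_s=s\cdot\nabla$ and $V_s=\partial_sV$. Then
\[
\partial_s\Psi=a_iD_i\Psi\ \text{ on } S_i,\qquad (h-E_\sigma)\,\partial_s\Psi=-V_s\Psi\ \text{ in } W .
\]
We evaluate $T[\partial_s\Psi,\Psi]$ once with eq.~(\ref{green}) and once by testing the last equation with $\Psi$. This gives an identity of Rellich type,
\begin{equation}
\langle V_s\rangle=\alpha^\sigma\!\cdot a .
\label{force}
\end{equation}

\paragraph{Moving the walls.}
We enlarge $W$ to $W_a=\{y_i>-a_i\}=W-s$, and continue the potential outside $W$ by
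\begin{equation}
\widetilde V(x)=\inf_{c_i\ge0}V\Big(x+\sum_ic_in_i\Big).
\end{equation}
This function is convex, satisfies $0\le\widetilde V\le V$, and is nondecreasing along every $n_i$. On $\overline W$ it equals $V$, since there $V(x+\sum c_in_i)\ge V(x)+\sum c_iD_iV(x)\ge V(x)$. It is confining on $W_a$, because convexity gives $\widetilde V(x-s)\ge2V(x/2)-\widetilde V(s)$ for $x\in W$.

Let $\lambda_\sigma(a)$ be the lowest Dirichlet eigenvalue on $W_a$ with the potential $\widetilde V$, and let $\Phi>0$ be its eigenfunction. Note that $\lambda_\sigma(0)=E_\sigma$. We need two properties of $\lambda_\sigma$.

The first property is the tangent bound
\begin{equation}
\lambda_\sigma(a)\ \ge\ E_\sigma-\alpha^\sigma\!\cdot a .
\label{tangent}
\end{equation}
We use the following theorem~\cite[Sect.~6]{bl}. Let $U(x,b)$ be a confining potential that is jointly convex in $x$ and a parameter $b$, where the value $+\infty$ stands for a Dirichlet condition. Then the lowest eigenvalue of $-\Delta+U(\cdot,b)$ is convex in $b$.

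The set $\{(x,a):x\in W_a\}$ is convex, so $\lambda_\sigma$ is convex, and hence continuous, on $\mathbb R^{N-1}$. For $\tau>0$ it follows that
\[
\lambda_\sigma(a)\ge E_\sigma-\frac{\lambda_\sigma(-\tau a)-E_\sigma}{\tau}.
\]
The trial function $\Psi(x-\tau s)$ and the inequality $\widetilde V\le V$ give
\[
\lambda_\sigma(-\tau a)-E_\sigma\le\langle V(x+\tau s)-V(x)\rangle=\tau\langle V_s\rangle+o(\tau).
\]
Letting $\tau\to0$ and using eq.~(\ref{force}) proves eq.~(\ref{tangent}).

The second property is that, for $a_i>0$ and every $f$ of finite energy,
\begin{equation}
T[f]+\sum_i\frac1{2\bar m_ia_i}\int_{S_i}f^2\ \ge\ \lambda_\sigma(a)\int_Wf^2 .
\label{robin}
\end{equation}
To prove it, fix $i$ and write $x=z+\rho n_i$, where $\rho=y_i+a_i$ and $z$ lies in the plane $y_i=-a_i$. The kinetic operator is then $-\partial_\rho^2/2\bar m_i$ plus an operator in $z$ alone. By eq.~(\ref{geometry}), each nonempty section of $W_a$ at fixed $z$ is an interval $0<\rho<\rho_{\max}(z)\le\infty$. On this interval $\widetilde V$ is nondecreasing.

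Now regard $\rho$ as the length of a vector $\xi\in\mathbb R^3$. The substitution $u(z,\xi)=\Phi/|\xi|$ identifies our problem with the $s$-wave sector of the Dirichlet problem on $\{|\xi|<\rho_{\max}(z)\}$. Replace $u$ by its symmetric decreasing rearrangement in $\xi$ at fixed $z$. This preserves the norm and the Dirichlet condition. It does not increase the kinetic energy, by the P\'olya--Szeg\H{o} inequality for Steiner symmetrization~\cite{brock}. Nor does it increase the potential energy, since $\widetilde V$ is nondecreasing in $|\xi|$.

The ground state is unique, so $u$ equals its rearrangement. Thus $\Phi/\rho$ is nonincreasing in $\rho$, and in particular
\begin{equation}
D_i\Phi\le\Phi/a_i\quad\text{on } S_i .
\label{slope}
\end{equation}
On $\overline W\subset W_a$ the function $\Phi$ is positive and continuously differentiable, and $h\Phi=\lambda_\sigma(a)\Phi$ in $W$. For smooth $f$ with bounded support we have
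\[
T[f]-T[f^2/\Phi,\Phi]=\int_W\Phi^2\sum_j\frac{[\partial_j(f/\Phi)]^2}{2m_j}\ge0 .
\]
Applying eqs.~(\ref{green}) and (\ref{slope}) to $T[f^2/\Phi,\Phi]$ gives eq.~(\ref{robin}) for such $f$, and the general case follows by density.

If $f$ vanishes on some walls, we may let the corresponding $a_i$ tend to zero. Eq.~(\ref{robin}) therefore also holds with $a_i=0$ on those walls and their terms omitted.

\paragraph{Dividing the interaction.}
Choose $a_i^\sigma=0$ on closed walls. On open walls choose any positive lengths with
\begin{equation}
\frac1{a_i^\sigma}+\frac1{a_i^{\sigma^i}}=2\bar m_ig_i .
\label{split}
\end{equation}
Since $\psi_\sigma=\psi_{\sigma^i}$ on an open wall, the energy (\ref{form}) is exactly the sum over $\sigma$ of the left side of eq.~(\ref{robin}), with $f=\psi_\sigma$ and $a=a^\sigma$. Hence
\begin{equation}
E\ \ge\ E_*:=\sup_{\{a\}}\ \min_\sigma\lambda_\sigma(a^\sigma),
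\label{master}
\end{equation}
where the supremum runs over all such choices.

To make a good choice, define a symmetric matrix on the orderings by
\begin{equation}
(\mathsf H\chi)_\sigma=E_\sigma\chi_\sigma-\sum_{i\ \mathrm{open}}
\frac{\alpha_i^\sigma\chi_\sigma+\sqrt{\alpha_i^\sigma\alpha_i^{\sigma^i}}\,\chi_{\sigma^i}}{2\bar m_ig_i}.
\end{equation}
Its off-diagonal entries are nonpositive and connect all orderings. By the Perron--Frobenius theorem its lowest eigenvalue $E_{\mathsf H}$ is simple, with a normalized eigenvector $\chi>0$. On open walls we set
\begin{equation}
a_i^\sigma=\frac1{2\bar m_ig_i}\left(1+\sqrt{\frac{\alpha_i^{\sigma^i}}{\alpha_i^\sigma}}\;\frac{\chi_{\sigma^i}}{\chi_\sigma}\right).
\label{choice}
\end{equation}
These lengths satisfy eq.~(\ref{split}), as they would for any positive vector $\chi$. Moreover, $E_\sigma-\alpha^\sigma\!\cdot a^\sigma=(\mathsf H\chi)_\sigma/\chi_\sigma=E_{\mathsf H}$ for every $\sigma$. Eqs.~(\ref{tangent}) and (\ref{master}) now give, for all masses and all positive couplings,
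\begin{equation}
E\ \ge\ E_*\ \ge\ E_{\mathsf H}.
\label{general}
\end{equation}

In the symmetric case $\bar m_i=1/2$ and $\mathsf H=E_0-\mathsf K/g$, where
\[
\mathsf K=\sum_i\alpha_iQ_i,\qquad
(Q_i\chi)_\sigma=\begin{cases}\chi_\sigma+\chi_{\sigma^i},& i \text{ open},\\ 0,& i \text{ closed}.\end{cases}
\]
Up to signs of the basis vectors, $Q_i=1-P_{i,i+1}$ with $P_{i,i+1}$ the exchange of neighboring spins. The quadratic form of $\mathsf K$ is the slope functional of Refs.~\cite{volosniev,source}, and its largest eigenvalue is $K$. Eq.~(\ref{general}) is therefore eq.~(\ref{main}). For later use we record that in this case
\begin{equation}
a_i^\sigma=\frac{(Q_i\chi)_\sigma}{g\chi_\sigma},\qquad \alpha\cdot a^\sigma=\frac Kg\quad\text{for all }\sigma .
\label{symchoice}
\end{equation}
The populations of the species are arbitrary. By the Lieb--Mattis theorem~\cite{liebmattis}, eq.~(\ref{main}) for spin-$1/2$ fermions thus applies to the lowest level of each total spin, with the corresponding $K$.

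\paragraph{Closed forms.}
In the symmetric case scaling improves the bound without any input beyond $E_0$ and $K$. Let $v\propto|x|^p$ with $p>1$, and put $q=(p+2)/(p-1)$. For $\nu>0$ let $\lambda(a,\nu)$ be the lowest Dirichlet eigenvalue on $W_a$ with the potential $\nu\widetilde V(x/\nu)=\nu^{1-p}\widetilde V(x)$. This potential is jointly convex in $(x,\nu)$, so $\lambda(a,\nu)$ is jointly convex.

We repeat the proof of eq.~(\ref{tangent}), now using the trial function at the point $(-\tau a,\,1-\tau(\nu-1))$. With the virial relation $\langle V\rangle=2E_0/(p+2)$ it gives
\[
\lambda(a,\nu)\ge E_0-\alpha\cdot a-\frac2q(\nu-1)E_0 .
\]
Rescaling the coordinates shows that $\lambda(a,1)=t^2\lambda(ta,t^q)$ for $t>0$. Eqs.~(\ref{master}) and (\ref{symchoice}) then yield
\begin{equation}
E(g)\ \ge\ \max_{t>0}\ t^2\left[E_0+\frac2q(1-t^q)E_0-\frac{tK}{g}\right].
\label{power}
\end{equation}
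The choice $t=1$ returns eq.~(\ref{main}), while the maximum is positive for every $g$.

For $v=x^2/2$ the center of mass separates also in $\widetilde V$ and $W_a$, because the vectors $n_i$ leave it fixed. We may then apply the argument to the relative motion alone, with $q=4$ and with $E_0$ replaced by $(N^2-1)/2$. Carrying out the maximization gives
\begin{equation}
E(g)\ \ge\ \frac12+\frac{N^2-1}{4}\,t^2(1+t^4),\qquad
t^4+\frac{2Kt}{(N^2-1)g}=1,\quad t>0 .
\label{harmonic}
\end{equation}
For three particles with $K=81/(8\sqrt{2\pi})$, subtracting the center-of-mass energy $1/2$ gives eq.~(\ref{three}).

For a box of length $L$ we add the Dirichlet constraints $x_1>0$ and $x_N<L$ to both $W$ and $W_a$, and take $\widetilde V=0$. Neither $x_1$ nor $L-x_N$ increases along any $n_i$. The proof of eq.~(\ref{robin}) therefore goes through, with $f$ first taken to vanish near the ends of the box.

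Now $W_a$ is a translate of the ordered region for a box of length $L+\sum_ia_i$, so $\lambda(a)=E_0(1+\sum_ia_i/L)^{-2}$. Let $\kappa$ be the largest eigenvalue of $\sum_iQ_i$. Its positive eigenvector, used in eq.~(\ref{choice}), gives $\sum_ia_i^\sigma=\kappa/g$ for all $\sigma$. Hence
\begin{equation}
E(g)\ \ge\ \frac{E_0}{(1+\kappa/gL)^2}.
\label{box}
\end{equation}
For a balanced two-component gas $\kappa/N\to2\ln2$, and eq.~(\ref{box}) agrees with the Bethe-ansatz series~\cite{guan} through order $1/g^2$. For bosons $\kappa=2(N-1)$, and the thermodynamic limit is the hard-rod bound that also follows from the Lieb--Liniger equations~\cite{arsbose}.

\paragraph{Accuracy.}
We next show that $E_*$ is exact one order beyond the formula of Ref.~\cite{source}. We take the symmetric case at fixed $N$, and assume that $v\in C^3$ with $v''$ and $v'''$ bounded. Let $R$ be the inverse of the Dirichlet operator $h-E_0$ on the complement of $\Psi$, with $R\Psi=0$. With $V_{ss}=\partial_s^2V$ and $a^\sigma$ from eq.~(\ref{symchoice}), define
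\begin{equation}
M(a)=\tfrac12\langle V_{ss}\rangle-\int_WV_s\Psi\,R(V_s\Psi),\qquad
b_\sigma=g^2M(a^\sigma),\qquad B=\sum_\sigma\chi_\sigma^2b_\sigma .
\end{equation}
The numbers $b_\sigma$ and $B$ do not depend on $g$.

We begin with an upper bound on $E$. Put $u_a=\partial_s\Psi+R(V_s\Psi)$ and $\mathcal Q[f,\Phi]=T[f,\Phi]-E_0\int_Wf\Phi$. The function $u_a$ is orthogonal to $\Psi$ and equals $a_iD_i\Psi$ on $S_i$. Eq.~(\ref{green}) gives $\mathcal Q[u_a,\Psi]=-\alpha\cdot a$, and also
\[
\mathcal Q[\partial_s\Psi,\partial_s\Psi]=\tfrac12\langle V_{ss}\rangle-\sum_ia_i\int_{S_i}D_i\Psi\;D_i\partial_s\Psi .
\]
The wall integrals vanish. Indeed, $D_i^2\Psi=0$ on $S_i$ by antisymmetry of the Slater determinant. The integrand is therefore the derivative of $(D_i\Psi)^2/2$ along the tangent vector $s-a_in_i$, and $\nabla\Psi=0$ on the edges of $S_i$, where two walls meet.

The remaining terms are
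\[
\mathcal Q[R(V_s\Psi),R(V_s\Psi)]=-\mathcal Q[R(V_s\Psi),\partial_s\Psi]=\int_WV_s\Psi\,R(V_s\Psi).
\]
Altogether $\mathcal Q[u_a,u_a]=M(a)$.

The functions $\psi_\sigma=\chi_\sigma(\Psi+u_{a^\sigma})$ form an admissible state, since they equal $(Q_i\chi)_\sigma D_i\Psi/g$ on $S_i$. By eq.~(\ref{split}) their interaction energy is $\sum_\sigma\chi_\sigma^2\,\alpha\cdot a^\sigma=K/g$. Thus
\[
\mathcal E[\psi]-E_0\|\psi\|^2=-\frac{2K}{g}+\frac{B}{g^2}+\frac Kg,\qquad \|\psi\|^2=1+O(g^{-2}),
\]
and so $E\le E_0-K/g+B/g^2+O(g^{-3})$.

We turn to the lower bound on $E_*$. After a translation, $\lambda(a)$ is the lowest Dirichlet eigenvalue on $W$ of $h-V_s+w$, where
\[
w(x)=\widetilde V(x-s)-V(x)+V_s(x).
\]
Convexity of $\widetilde V$ and the inequality $\widetilde V\le V$ give $0\le w\le C|a|^2$. Wherever $x-s\in W$ we have $w=V_{ss}/2+O(|a|^3)$. The rest of $W$ lies within a distance $O(|a|)$ of the walls and has weight $O(|a|^3)$ in $\Psi^2$.

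Boundedness of $v''$ also gives $V_s^2\le C|a|^2V$. The perturbation $-V_s+w$ is therefore relatively bounded with a bound $O(|a|)$, and regular perturbation theory~\cite{kato} yields
\begin{equation}
\lambda(a)=E_0-\alpha\cdot a+M(a)+O(|a|^3).
\label{lambda2}
\end{equation}

The vector with components $(b_\sigma-B)\chi_\sigma$ is orthogonal to $\chi$, and $K$ is a simple eigenvalue. Hence there is a vector $\eta$ with $[(\mathsf K-K)\eta]_\sigma=(b_\sigma-B)\chi_\sigma$. For large $g$ the vector $\chi+\eta/g$ is positive, and we use it in eq.~(\ref{choice}). The resulting lengths satisfy
\[
\alpha\cdot a^\sigma=\frac Kg+\frac{b_\sigma-B}{g^2}+O(g^{-3}),\qquad
M(a^\sigma)=\frac{b_\sigma}{g^2}+O(g^{-3}).
\]
By eq.~(\ref{lambda2}), $\lambda(a^\sigma)=E_0-K/g+B/g^2+O(g^{-3})$ in every ordering. Combining the two bounds, we obtain
\begin{equation}
E=E_0-\frac Kg+\frac B{g^2}+O(g^{-3}),\qquad 0\le E-E_*=O(g^{-3}).
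\label{second}
\end{equation}
Eq.~(\ref{main}) implies $B\ge0$. In a harmonic trap, expanding eq.~(\ref{harmonic}) gives the stronger statement $B\ge3K^2/[4(N^2-1)]$. As a check, for $N=2$ this reads $B\ge0.25K^2$, while the exact solution~\cite{busch} has $B=(1-\ln2)K^2\approx0.31K^2$.

For unequal masses, let all couplings grow in proportion to a common $g$. Suppose that no two orderings with minimal $E_\sigma$ differ by a single exchange. Then, up to $O(g^{-2})$, $E_{\mathsf H}$ is the smallest diagonal entry of $\mathsf H$ among these orderings.

This value is attained by a trial state. In the corresponding ordering $\sigma$ take $\psi_\sigma=\Psi+\partial_s\Psi$, with $a_i=1/(2\bar m_ig_i)$ on open walls and $a_i=0$ on closed ones. In its neighbors take $\psi_{\sigma^i}=a_i\sum_{j>i}\partial_j\Psi$, and set all other components to zero. By eq.~(\ref{green}) the energy of this state is $E_\sigma-\alpha^\sigma\!\cdot a+O(g^{-2})$. Under the stated condition, eq.~(\ref{general}) is thus exact through first order.

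\paragraph{Double wells.}
Convexity cannot simply be dropped. Take one particle of each of two species, in the symmetric case, with
\[
v(x)=\tfrac12\min\{x^2,\ (x-L)^2+1\}.
\]
As $L\to\infty$, the two lowest orbitals $\varphi_0$ and $\varphi_1$ approach, in $H^1$, Gaussians centered at $0$ and $L$, with energies $1/2$ and $1$. Therefore $E_0\to3/2$ and $K=2\int(\varphi_0\varphi_1'-\varphi_1\varphi_0')^2\,\mathrm dx\to0$. Placing both particles in $\varphi_0$ gives $E\le1+g/\sqrt{2\pi}+o(1)$. For any fixed $g<\sqrt{\pi/2}$, eq.~(\ref{main}) thus fails when $L$ is large.

\section{Summary and Outlook}

We have shown that in a convex trap the first-order strong-coupling energy never exceeds the exact ground-state energy, whatever the repulsion and the particle number. For three particles the mechanism is visible in the hyperangular equation. For $N$ particles we divided each contact interaction between two neighboring orderings and replaced each share by a displaced hard wall. The same construction bounds the energy of mixtures with unequal masses and couplings. In the symmetric case it gives closed forms for harmonic, power-law and box traps, and its optimized version is exact through order $1/g^2$.

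Several questions remain. Our lower bounds hold for every $N$, but we have controlled the remainder in eq.~(\ref{second}) only at fixed $N$. The method relies on positivity, so it reaches only the lowest state for given populations. For unequal masses we have not shown that the bound is sharp when two lowest orderings are neighbors. Finally, eq.~(\ref{main}) says that $E$, as a function of $1/g$, lies above its tangent at $1/g=0$. It is natural to ask whether $E$ is convex in $1/g$, which would mean that the contact $g^2\,\mathrm dE/\mathrm dg$ grows with $g$ in every convex trap.

\begin{thebibliography}{99}
\bibitem{serwane} F. Serwane et al., Science \textbf{332}, 336 (2011).
\bibitem{zurn} G. Z\"urn et al., Phys. Rev. Lett. \textbf{108}, 075303 (2012).
\bibitem{volosniev} A.G. Volosniev, D.V. Fedorov, A.S. Jensen, M. Valiente, N.T. Zinner, Nat. Commun. \textbf{5}, 5300 (2014).
\bibitem{source} A.G. Volosniev, D.V. Fedorov, A.S. Jensen, N.T. Zinner, \emph{Hyperspherical Treatment of Strongly-Interacting Few-Fermion Systems in One Dimension}, arXiv:1408.6058.
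\bibitem{deuretzbacher} F. Deuretzbacher, D. Becker, J. Bjerlin, S.M. Reimann, L. Santos, Phys. Rev. A \textbf{90}, 013611 (2014).
\bibitem{levinsen} J. Levinsen, P. Massignan, G.M. Bruun, M.M. Parish, Sci. Adv. \textbf{1}, e1500197 (2015).
\bibitem{yang} L. Yang, L. Guan, H. Pu, Phys. Rev. A \textbf{91}, 043634 (2015).
\bibitem{conan} N.J.S. Loft, L.B. Kristensen, A.E. Thomsen, A.G. Volosniev, N.T. Zinner, arXiv:1603.02662.
\bibitem{gharashi} S.E. Gharashi, X.Y. Yin, Y. Yan, D. Blume, Phys. Rev. A \textbf{91}, 013620 (2015).
\bibitem{andersen} M.E.S. Andersen, A.S. Dehkharghani, A.G. Volosniev, E.J. Lindgren, N.T. Zinner, arXiv:1512.08905.
\bibitem{guan} X.-W. Guan, M.T. Batchelor, C. Lee, Rev. Mod. Phys. \textbf{85}, 1633 (2013).
\bibitem{arsbose} J. Agerskov, R. Reuvers, J.P. Solovej, \emph{Ground State Energy of Dilute Bose Gases in 1D}, arXiv:2203.17183.
\bibitem{arsfermi} J. Agerskov, R. Reuvers, J.P. Solovej, \emph{Ground State Energy of Dilute Fermi Gases in 1D}, arXiv:2509.00536.
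\bibitem{hersch} J. Hersch, Z. Angew. Math. Phys. \textbf{11}, 387 (1960).
\bibitem{barta} J. Barta, C. R. Acad. Sci. Paris \textbf{204}, 472 (1937).
\bibitem{liebmattis} E. Lieb, D. Mattis, Phys. Rev. \textbf{125}, 164 (1962).
\bibitem{bl} H.J. Brascamp, E.H. Lieb, J. Funct. Anal. \textbf{22}, 366 (1976).
\bibitem{grisvard} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains} (Pitman, Boston, 1985).
\bibitem{brock} F. Brock, A.Yu. Solynin, Trans. Amer. Math. Soc. \textbf{352}, 1759 (2000).
\bibitem{kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, Berlin, 1966).
\bibitem{busch} T. Busch, B.-G. Englert, K. Rz\k{a}\.zewski, M. Wilkens, Found. Phys. \textbf{28}, 549 (1998).
\end{thebibliography}
\end{document}
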